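\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\SA}{\Sigma_{\mathbf{A}}}
\newcommand{\Wd}[1]{\Sigma_{\mathbf{A},#1}}
\newcommand{\GA}{\Gamma_{\mathbf{A}}}
\newcommand{\PA}{\mathcal{P}_{\mathbf{A}}}
\newcommand{\Mn}{\mathcal{M}_\nu}
\newcommand{\En}{\mathcal{E}_\nu}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Weighted Birkhoff averages via independent blocks]{The spectrum of weighted Birkhoff averages via independent blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

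\begin{abstract}
We give a short proof of the formula of B\'ar\'any, Rams and Shi for the entropy spectrum of Birkhoff averages with typical weights on a mixing subshift of finite type. Replacing a Frostman measure by the product of its block marginals shows that the spectrum is concave and upper semicontinuous, and convex duality then identifies it. The proof works for every continuous vector-valued potential and every ergodic distribution of the weights. Their theorems on continuity, irregular points and frequency regular weights follow from the same argument.
\end{abstract}

\maketitle

\section{Introduction}

Given an ergodic measure, Birkhoff's theorem singles out one almost sure limit for the time averages of a potential $\varphi$. On a shift space many other limits occur, and multifractal analysis asks for the size of the set on which each of them is attained. The subject goes back to the work of Besicovitch \cite{B} and Eggleston \cite{E} on digit frequencies. For continuous potentials the answer is a variational principle over invariant measures; see Fan, Feng and Wu \cite{FFW} and Takens and Verbitskiy \cite{TV}.

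The level sets of a weighted average
\[
\frac1n\sum_{k=0}^{n-1}w_k\varphi(\sigma^k\ii),\qquad\text{or more generally}\qquad\frac1n\sum_{k=0}^{n-1}f(\sigma^k\ww,\sigma^k\ii),
\]
are in general not invariant. Feng and Shu \cite{FS} proved a variational principle for such conditional averages on a full shift over an ergodic base. Fan \cite{F} developed a thermodynamic formalism for weighted averages, which gives the spectrum where the pressure is differentiable. B\'ar\'any, Rams and Shi \cite{BRS} determined the spectrum on mixing subshifts of finite type, for $f$ of summable variation and $\ww$ typical for a quasi-Bernoulli measure. For real-valued potentials, Liu and Liu \cite{LL} later treated fibrewise Anosov systems over a uniquely ergodic base by means of specification, and Nan \cite{N} treated random systems under the assumptions that the pressure is differentiable and the entropy upper semicontinuous.

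The proof in \cite{BRS} constructs relative Gibbs measures, shows that the conditional pressure is differentiable, and passes to fibres by disintegration and Pinsker's formula. To obtain all levels at once, it uses two further concatenation constructions, one for semicontinuity and one for concavity.

Here these steps are replaced by one observation. Cut time into blocks of slowly growing length, and replace a measure by the product of its marginals on the blocks. Up to negligible errors, this preserves the expected averages and can only increase the entropy. So the spectrum is a supremum over sequences of probability vectors. It is then concave because Shannon entropy is concave, and upper semicontinuous by a diagonal argument. Such a function is determined by its Legendre transform on a dense set. We therefore need the pressure to be differentiable only on a dense set, which is true of every convex function.

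Several ingredients have earlier sources. Measures with independent blocks are a standard tool for lower bounds \cite{FFW,JJOP}, and Das and Simmons \cite{DS} proved a variational principle over non-stationary product measures for self-affine sponges. Frostman's lemma is used to express the entropy of a set through measures by Feng and Huang \cite{FH}. The switching times in our diagonal argument are chosen by the device of \cite[Lemma~3.4]{BRS}. Regarding the pressure as the Legendre transform of the spectrum follows Climenhaga \cite{C}. Lemma~\ref{lem:approx} is a relative form of the usual approximation by $n$-step Bernoulli measures; see \cite{BJKR} for such approximations with a prescribed average.

\section{Results}\label{sec:results}

Let $\mathbf{A}$ be a $K\times K$ aperiodic and irreducible zero-one matrix, and let $\SA\subset\{1,\dots,K\}^{\N}$ be its subshift of finite type, with shift $\sigma$. We write $\Wd{n}$ for the set of admissible words of length $n$, $[u]\subset\SA$ for the cylinder of a word $u$, and $\ii|_n$ for the first $n$ letters of $\ii=(i_0,i_1,\dots)$. Fix $r\ge1$ with $\mathbf{A}^{r+1}>0$. For each ordered pair of letters, fix a \emph{connecting word} of length $r$ which joins them admissibly. The supremum and the topological entropy of the empty set are both $-\infty$.

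\subsection{Topological entropy and convexity}

The entropy $\htop(E)$ of a nonempty set $E\subset\SA$ is its Hausdorff dimension in the metric $e^{-\min\{n:\,i_n\ne j_n\}}$. It is monotone and countably stable, and $\htop(\SA)=\lim\frac1n\log\#\Wd{n}$. We use the lemmas of Billingsley and Frostman \cite[Chapters 1 and 3]{BP} in the following form.

\begin{itemize}
\item[(E1)] If a probability measure $\eta$ is carried by a Borel set $E$ and $\liminf_n-\frac1n\log\eta[\ii|_n]\ge s$ for $\eta$-a.e.\ $\ii$, then $\htop(E)\ge s$.
\item[(E2)] If $E$ is compact and $\htop(E)>s$, then $E$ carries a probability measure $\eta$ with $\eta[u]\le Ce^{-s|u|}$ for some $C$ and all words $u$. (For $s\le0$ this is trivial.)
\end{itemize}

For a probability vector $\lambda$ and a function $F$ on a finite set, put $H(\lambda)=-\sum_u\lambda(u)\log\lambda(u)$ and $\lambda(F)=\sum_u\lambda(u)F(u)$. The entropy of a random variable is that of its law. We need three facts about convexity. The first is Jensen's inequality; for the others see \cite[Theorems 10.1, 12.2, 24.5 and 25.5]{R}.

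\begin{itemize}
\item[(C1)] For real $F$ we have $H(\lambda)+\lambda(F)\le\log\sum_ue^{F(u)}$, with equality when $\lambda$ is proportional to $e^F$.
\item[(C2)] A convex function $P\colon\R^d\to\R$ is continuous, and it is differentiable on a dense set. At any point $p$ of differentiability, $\nabla Q_n(p)\to\nabla P(p)$ whenever $Q_n$ are differentiable convex functions converging pointwise to $P$.
\item[(C3)] Let $g\colon\R^d\to[-\infty,\infty)$ be concave, upper semicontinuous and not identically $-\infty$. If $P(p)=\sup_\alpha(g(\alpha)+\ip p\alpha)$ for all $p$, then $g(\alpha)=\inf_p(P(p)-\ip p\alpha)$ for all $\alpha$.
\end{itemize}

Beyond these we use basic ergodic theory as in \cite{W}, Kolmogorov's strong law of large numbers and Brouwer's fixed point theorem.

\subsection{Continuity of the spectrum}

Call a sequence $\phi_k\colon\SA\to\R^d$ \emph{uniformly equicontinuous} if there are numbers $M$ and $\rho_n\to0$ such that, for all $k$,
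\begin{equation}\label{eq:equi}
|\phi_k|\le M,\qquad|\phi_k(\ii)-\phi_k(\jj)|\le\rho_n\quad\text{whenever }\ii|_n=\jj|_n.
\end{equation}
Put $S_n(\ii)=\sum_{k<n}\phi_k(\sigma^k\ii)$ and
\[
L(\alpha)=\{\ii\in\SA:S_n(\ii)/n\to\alpha\},\qquad Z_n(p)=\sum_{u\in\Wd{n}}\sup_{\ii\in[u]}e^{\ip p{S_n(\ii)}}.
\]
The \emph{spectrum} is the function $h(\alpha)=\htop(L(\alpha))$, and its \emph{domain} is $\{\alpha:L(\alpha)\neq\emptyset\}$. Let $D$ be the set of $\ii$ for which $S_n(\ii)/n$ diverges.

\begin{thm}\label{thm:cont}
Let $\phi_k\colon\SA\to\R^d$ be uniformly equicontinuous.
\begin{itemize}
\item[(a)] The spectrum is concave and upper semicontinuous on $\R^d$. Its domain is compact and convex, possibly empty. If $d=1$, the spectrum is continuous on its domain.
\item[(b)] If $P(p)=\lim_n\frac1n\log Z_n(p)$ exists for every $p\in\R^d$, then
\[
h(\alpha)=\inf_{p\in\R^d}\bigl(P(p)-\ip p\alpha\bigr)\quad\text{for every }\alpha\in\R^d.
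\]
\item[(c)] If the domain has more than one point, then $\htop(D)=\htop(\SA)$.
\end{itemize}
\end{thm}

For $d=1$, parts (a) and (c) are Theorems 2.2 and 2.3 of \cite{BRS}. The definition there bounds the oscillations of the $\phi_k$ (the case $n=0$ of \eqref{eq:equi}) rather than their values. This makes no difference: if some $L(\beta)$ contains a point $\jj$, then the potentials $\phi_k-\phi_k(\sigma^k\jj)+\beta$ are uniformly bounded and have the same averages up to $o(1)$. Part (b) should be compared with \cite[Theorem~1.1]{F}, which gives the formula at derivatives of $P$.

\subsection{Random weights}

Let $\Lambda$ be a finite alphabet, $\Omega=\Lambda^\N$ and $\GA=\Omega\times\SA$. All shifts are denoted by $\sigma$. For a continuous $f\colon\GA\to\R^d$ put $S_nf=\sum_{k<n}f\circ\sigma^k$ and
\[
E_\ww(\alpha)=\{\ii\in\SA:S_nf(\ww,\ii)/n\to\alpha\}.
\]
Let $\nu$ be an ergodic invariant probability measure on $\Omega$. The invariant probability measures on $\GA$ with first marginal $\nu$ form a compact convex set $\Mn$, and $\En$ denotes the set of its ergodic members. Put $\PA=\{\int f\,d\mu:\mu\in\Mn\}$. The conditional pressure of a continuous $\psi\colon\GA\to\R$ is
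\[
P_\nu(\psi)=\lim_{n\to\infty}\frac1n\int\log\sum_{u\in\Wd{n}}\sup_{\ii\in[u]}e^{S_n\psi(\ww,\ii)}\,d\nu(\ww).
\]
The main theorem is the following.

\begin{thm}\label{thm:main}
Let $\nu$ be ergodic and let $f\colon\GA\to\R^d$ be continuous. For $\nu$-almost every $\ww$, simultaneously for all $\alpha\in\R^d$,
\begin{align}
\htop(E_\ww(\alpha))&=\inf_{p\in\R^d}P_\nu(\ip p{f-\alpha})\label{eq:main1}\\
&=\sup\Bigl\{h_\mu:\mu\in\Mn,\ \int f\,d\mu=\alpha\Bigr\}-h_\nu.\label{eq:main2}
\end{align}
One may replace $\Mn$ by $\En$ if $\alpha$ is a relative interior point or an extreme point of $\PA$. If $d=1$, one may do so for every $\alpha$, and the spectrum is continuous and concave on its domain $\PA$. Finally, there is $\alpha_0\in\R^d$ with $\htop(E_\ww(\alpha_0))=\htop(\SA)$ for $\nu$-almost every $\ww$.
\end{thm}

This contains Theorems 2.4 and 2.5 of \cite{BRS}. There $\nu$ is quasi-Bernoulli and $f$ has summable variation; moreover, for $d\ge2$ the level $\alpha$ lies in the relative interior and the exceptional set of weights may depend on it.

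\subsection{Potentials depending on one coordinate}

Let $q=(q_c)_{c\in\Lambda}$ be a probability vector. A sequence $\ww\in\Omega$ is \emph{$q$-frequency regular} if each letter $c$ occurs in it with frequency $q_c$. Let $\mathcal{B}_q$ be the set of probability vectors on $\Lambda\times\{1,\dots,K\}$ with first marginal $q$. For $d=1$, the next statement consists of Theorems 2.6 and 2.7 of \cite{BRS}.

\begin{thm}\label{thm:freq}
Let $\SA$ be the full shift, let $f(\ww,\ii)=f_{w_0,i_0}\in\R^d$, and let $\ww$ be $q$-frequency regular. Put $P_q(p)=\sum_cq_c\log\sum_ie^{\ip p{f_{c,i}}}$. Then for every $\alpha\in\R^d$,
\begin{align*}
\htop(E_\ww(\alpha))&=\inf_{p\in\R^d}\bigl(P_q(p)-\ip p\alpha\bigr)\\
&=\sup\{H(\kappa)-H(q):\kappa\in\mathcal{B}_q,\ \kappa(f)=\alpha\}.
\end{align*}
If $\sum_cq_cf_{c,i}$ depends on $i$, then the set of $\ii$ for which $S_nf(\ww,\ii)/n$ diverges has entropy $\log K$.
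\end{thm}

\subsection*{Structure of the paper}

Theorem~\ref{thm:cont} is proved in Section~\ref{sec:cont}. Theorems~\ref{thm:main} and~\ref{thm:freq} are deduced from it, independently of each other, in Sections~\ref{sec:typ} and~\ref{sec:freq}.

\section{Concavity and continuity of the spectrum}\label{sec:cont}

\subsection{Blocks}

Given positive integers $m_1,m_2,\dots$, put $t_0=0$ and $t_n=\sum_{j\le n}(m_j+r)$. Let $u_j(\ii)\in\Wd{m_j}$ be the word of length $m_j$ which starts at position $t_{j-1}$ of $\ii$. These words can be prescribed freely: inserting the connecting words between arbitrary $u_j\in\Wd{m_j}$ gives a point $\pi(u_1,u_2,\dots)\in\SA$ whose $j$th word is $u_j$. Put
\[
\delta_m=\rho_1+\dots+\rho_m+r(2M+\log K),
\]
so that $\delta_m=o(m)$. For $u\in\Wd{m_j}$, let $F_j(u)$ be the value of $S_{t_j}-S_{t_{j-1}}$ at some point whose $j$th word is $u$. By \eqref{eq:equi},
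\begin{equation}\label{eq:block}
|S_{t_j}(\ii)-S_{t_{j-1}}(\ii)-F_j(u_j(\ii))|\le\delta_{m_j}\quad\text{for all }\ii\in\SA.
\end{equation}
Each tuple $(u_1,\dots,u_n)$ is read from at least one and at most $K^{rn}$ words of $\Wd{t_n}$. Hence any functions $F_j$ satisfying \eqref{eq:block} also satisfy
\begin{equation}\label{eq:Z}
\Bigl|\log Z_{t_n}(p)-\sum_{j\le n}\log\sum_ue^{\ip p{F_j(u)}}\Bigr|\le(1+|p|)\sum_{j\le n}\delta_{m_j}.
\end{equation}

In the rest of this section we take $m_j=j$. Then $t_n\sim n^2/2$ and, uniformly in $\ii$,
\begin{equation}\label{eq:sum}
S_{t_n}(\ii)=\sum_{j\le n}F_j(u_j(\ii))+o(t_n).
\end{equation}
Since $t_{n+1}/t_n\to1$ and $|\phi_k|\le M$, we have $\ii\in L(\alpha)$ if and only if $S_{t_n}(\ii)/t_n\to\alpha$.

\subsection{A variational principle for independent blocks}

Let $\lambda=(\lambda_j)_{j\ge1}$ be a sequence of probability vectors, with $\lambda_j$ defined on $\Wd{j}$. Put
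\[
a_n(\lambda)=\frac1{t_n}\sum_{j\le n}\lambda_j(F_j),\qquad b_n(\lambda)=\frac1{t_n}\sum_{j\le n}H(\lambda_j),
\]
and $b(\lambda)=\liminf_nb_n(\lambda)$. Under termwise convex combinations, $a_n$ is affine and $b$ is concave.

\begin{lem}\label{lem:lower}
The set $X(\lambda)=\{\ii:S_{t_n}(\ii)/t_n-a_n(\lambda)\to0\}$ has entropy at least $b(\lambda)$.
\end{lem}

\begin{proof}
Let $U_j$ be independent random words with laws $\lambda_j$, and let $\eta$ be the law of $\ii=\pi(U_1,U_2,\dots)$. The variable $I_j=-\log\lambda_j(U_j)\ge0$ has mean $H(\lambda_j)$. As there are at most $K^j$ words, $\mathbb{P}(I_j>j\log K+y)\le e^{-y}$ for $y\geq0$. Thus $I_j$ has second moment $O(j^2)$, and so does $|F_j(U_j)|\le M(j+r)$. Since $\sum_jj^2/t_j^2<\infty$, Kolmogorov's strong law gives, almost surely,
\[
\frac1{t_n}\sum_{j\le n}F_j(U_j)-a_n(\lambda)\to0,\qquad\frac1{t_n}\sum_{j\le n}I_j-b_n(\lambda)\to0.
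\]
The first limit and \eqref{eq:sum} show that $\eta(X(\lambda))=1$. For $t_n\le k<t_{n+1}$ the word $\ii|_k$ determines $U_1,\dots,U_n$, so
\[
-\frac1k\log\eta[\ii|_k]\ge\frac1{t_{n+1}}\sum_{j\le n}I_j.
\]
The second limit and (E1) finish the proof.
\end{proof}

\begin{prop}\label{prop:var}
The spectrum is upper semicontinuous, and
\[
h(\alpha)=\sup\{b(\lambda):a_n(\lambda)\to\alpha\}\quad\text{for every }\alpha\in\R^d.
\]
\end{prop}

\begin{proof}
Call the supremum $g(\alpha)$. If $a_n(\lambda)\to\alpha$ then $X(\lambda)=L(\alpha)$, so $g\le h$ by Lemma~\ref{lem:lower}. Both claims follow once we show that $\limsup_kh(\alpha_k)\le g(\alpha)$ for every sequence $\alpha_k\to\alpha$, the constant one included. Let $s<\limsup_kh(\alpha_k)$ be real. After passing to a subsequence, $h(\alpha_k)>s$ and $|\alpha_k-\alpha|<2^{-k}$ for all $k\ge1$.

The set $L(\alpha_k)$ is covered by the compact sets
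\[
\{\ii:|S_n(\ii)/n-\alpha|\le2^{-k}\text{ for all }n\ge N\},\qquad N\ge1,
\]
so one of them has entropy greater than $s$. By (E2), it carries a probability measure $\eta_k$ with $\eta_k[u]\le C_ke^{-s_k|u|}$ for some $s_k>s$. Let $\lambda_j^k$ be the law of $u_j(\ii)$ under $\eta_k$, and let $\lambda^k=(\lambda^k_j)_j$. Integrating \eqref{eq:sum} gives
\[
\limsup_{n\to\infty}|a_n(\lambda^k)-\alpha|\le2^{-k}.
\]
The word $\ii|_{t_n}$ consists of $u_1(\ii),\dots,u_n(\ii)$ and $rn$ further letters. By subadditivity of Shannon entropy,
\[
s_kt_n-\log C_k\le H_{\eta_k}(\ii|_{t_n})\le\sum_{j\le n}H(\lambda_j^k)+rn\log K.
\]
Therefore $b(\lambda^k)\ge s_k>s$.

We now pass to a diagonal sequence. Put
\[
A_k(n)=t_n\bigl(a_n(\lambda^k)-\alpha\bigr),\qquad B_k(n)=t_n\bigl(b_n(\lambda^k)-s\bigr).
\]
As $B_k(n)\to+\infty$ when $n\to\infty$, every tail of $B_k$ has a smallest term. So we can choose $n_1<n_2<\cdots$ such that
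\begin{equation}\label{eq:switch}
|A_k(n)|\le2^{1-k}t_n\quad\text{and}\quad B_k(n)\ge B_k(n_k)\quad\text{for all }n\ge n_k.
\end{equation}
Let $\lambda_j=\lambda_j^k$ for $n_k<j\le n_{k+1}$, with $\lambda_j$ arbitrary for $j\le n_1$. Fix $k_0$. For $n>n_{k_0}$, writing $n_k'=\min(n,n_{k+1})$, we have
\begin{align*}
t_n\bigl(a_n(\lambda)-\alpha\bigr)&=O(1)+\sum_{k\ge k_0:\,n_k<n}\bigl(A_k(n_k')-A_k(n_k)\bigr),\\
t_n\bigl(b_n(\lambda)-s\bigr)&=O(1)+\sum_{k\ge k_0:\,n_k<n}\bigl(B_k(n_k')-B_k(n_k)\bigr),
\end{align*}
where $O(1)$ is the contribution of the blocks $j\le n_{k_0}$. By \eqref{eq:switch}, the first sum has norm at most $2^{3-k_0}t_n$ and the second is nonnegative. Since $k_0$ is arbitrary, $a_n(\lambda)\to\alpha$ and $b(\lambda)\ge s$. Thus $g(\alpha)\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
(a) By Proposition~\ref{prop:var}, $h$ is upper semicontinuous, and it is concave because $a_n$ is affine and $b$ is concave. Its domain $\{h\ge0\}$ is therefore closed and convex, and it lies in the ball of radius $M$. A finite concave function on a compact interval is lower semicontinuous, which gives continuity for $d=1$.

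(b) By \eqref{eq:Z}, the smooth convex functions
\[
Q_n(p)=\frac1{t_n}\sum_{j\le n}\log\sum_ue^{\ip p{F_j(u)}}
\]
converge pointwise to $P$, which is finite and convex. Put
\[
R(p)=\sup_\alpha\bigl(h(\alpha)+\ip p\alpha\bigr).
\]
By (C1), every $\lambda$ satisfies
\begin{equation}\label{eq:gibbs}
b_n(\lambda)+\ip p{a_n(\lambda)}\le Q_n(p),
\end{equation}
so $R\le P$ by Proposition~\ref{prop:var}.

Suppose that $P$ is differentiable at $p$, and take $\lambda_j$ proportional to $e^{\ip p{F_j}}$. Then \eqref{eq:gibbs} is an equality, and $a_n(\lambda)=\nabla Q_n(p)$ tends to $\alpha=\nabla P(p)$ by (C2). Hence $h(\alpha)\ge b(\lambda)=P(p)-\ip p\alpha$, and so $R(p)=P(p)$. In particular $h\not\equiv-\infty$, so the convex function $R$ is finite everywhere. The continuous functions $R$ and $P$ agree on a dense set, hence everywhere. Now apply (a) and (C3).

(c) By Proposition~\ref{prop:var}, there are $\lambda$ and $\lambda'$ such that $a_n(\lambda)$ and $a_n(\lambda')$ have different limits. Changing finitely many terms does not affect these limits. So, following $\lambda$ and $\lambda'$ alternately on long enough stretches, we obtain $\lambda''$ for which $a_n(\lambda'')$ diverges. Let $\gamma_j$ be the uniform vector on $\Wd{j}$, so that $b(\gamma)=\htop(\SA)$. For $0<\theta<1$ consider
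\[
(1-\theta)\gamma+\theta\lambda\qquad\text{and}\qquad(1-\theta)\gamma+\theta\lambda''.
\]
Their means $a_n$ differ by a divergent sequence, so for one of them $a_n$ diverges. The corresponding set $X(\cdot)$ lies in $D$, and Lemma~\ref{lem:lower} gives $\htop(D)\ge(1-\theta)\htop(\SA)$. Let $\theta\to0$.
\end{proof}

\section{Typical weights}\label{sec:typ}

In this section we prove Theorem~\ref{thm:main}. Let $M=\max|f|$, and let $\rho_n$ be the largest oscillation of $f$ on a cylinder of length $n$ in $\GA$. For each $\ww$, the potentials $\phi_k=f(\sigma^k\ww,\cdot)$ satisfy \eqref{eq:equi}, and their level sets are the sets $E_\ww(\alpha)$. Denote their partition sums by $Z_n(p,\ww)$, and put $P(p)=P_\nu(\ip pf)$. Note that
\[
P_\nu(\ip p{f-\alpha})=P(p)-\ip p\alpha.
\]

\subsection{The conditional pressure}

We have
\[
Z_{n+k}(p,\ww)\le Z_n(p,\ww)Z_k(p,\sigma^n\ww).
\]
By Kingman's subadditive ergodic theorem, $\nu$-almost every $\ww$ satisfies
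\begin{equation}\label{eq:kingman}
\frac1n\log Z_n(p,\ww)\to P(p)
\end{equation}
for all $p\in\mathbb{Q}^d$. Both sides are $M$-Lipschitz in $p$, so \eqref{eq:kingman} then holds for all $p\in\R^d$. Theorem~\ref{thm:cont}(b) gives \eqref{eq:main1} for all $\alpha$.

\subsection{Invariant measures}

We now use blocks of constant length. Take $m_j=m$ for all $j$, and put $\ell=m+r$ and $\varepsilon=\delta_m/\ell$. Thus $\varepsilon\to0$ as $m\to\infty$. Cut $\ww$ into consecutive words $v_1(\ww),v_2(\ww),\ldots\in\Lambda^\ell$. For $v\in\Lambda^\ell$ and $u\in\Wd{m}$, let $F(v,u)$ be the value of $S_\ell f$ at some point of $[v]\times[u]$. Then
\begin{equation}\label{eq:F}
|S_\ell f(\ww,\ii)-F(v_1(\ww),u_1(\ii))|\le\delta_m=\ell\varepsilon\quad\text{on }\GA.
\end{equation}

If $\eta$ is a $\sigma^\ell$-invariant measure, then $\overline\eta=\frac1\ell\sum_{k<\ell}\sigma_*^k\eta$ is $\sigma$-invariant, and it is ergodic if $\eta$ is $\sigma^\ell$-ergodic. We recall the standard identities
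\begin{equation}\label{eq:bar}
\ell\,h_{\overline\eta}=h_\eta(\sigma^\ell),\qquad\ell\int f\,d\overline\eta=\int S_\ell f\,d\eta.
\end{equation}

Since $\nu$ need not be $\sigma^\ell$-ergodic, we select one of its components. If $\Omega'\subset\Omega$ is a $\sigma^\ell$-invariant Borel set, then $\sum_{k<\ell}\mathbf{1}_{\Omega'}\circ\sigma^k$ is $\sigma$-invariant, so it equals $\ell\nu(\Omega')$ almost everywhere. In particular $\ell\nu(\Omega')$ is an integer, and we can fix such an $\Omega'$ of least positive measure. Then $\nu'=\nu(\,\cdot\mid\Omega')$ is $\sigma^\ell$-ergodic. For $\mu\in\Mn$, the measure $\mu'=\mu(\,\cdot\mid\Omega'\times\SA)$ is $\sigma^\ell$-invariant with marginal $\nu'$. The density of $\sigma^k_*\mu'$ with respect to $\mu$ is $\mathbf{1}_{\Omega'}(\sigma^{\ell-k}\ww)/\nu(\Omega')$, so $\overline{\mu'}=\mu$. Likewise $\overline{\nu'}=\nu$. (For quasi-Bernoulli $\nu$ one simply has $\nu'=\nu$ and $\mu'=\mu$.)

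Let $\mathcal{K}$ be the set of probability vectors $\kappa$ on $\Lambda^\ell\times\Wd{m}$ with first marginal $(\nu'[v])_v$. Ignoring the words $v$ with $\nu'[v]=0$, put $\kappa(u|v)=\kappa(v,u)/\nu'[v]$ and
\[
a(\kappa)=\frac1\ell\,\kappa(F),\qquad b(\kappa)=\frac1\ell\sum_v\nu'[v]\,H(\kappa(\cdot|v)).
\]

\begin{lem}\label{lem:approx}
There are an affine map $\mu\mapsto\kappa_\mu$ from $\Mn$ to $\mathcal{K}$ and a weak$^*$ continuous map $\kappa\mapsto\mu_\kappa$ from $\mathcal{K}$ to $\En$ such that
\begin{align}
\Bigl|a(\kappa_\mu)-\int f\,d\mu\Bigr|&\le\varepsilon,& b(\kappa_\mu)&\ge h_\mu-h_\nu-\varepsilon,\label{eq:down}\\
\Bigl|\int f\,d\mu_\kappa-a(\kappa)\Bigr|&\le\varepsilon,& h_{\mu_\kappa}-h_\nu&\ge b(\kappa).\label{eq:up}
\end{align}
\end{lem}

\begin{proof}
Let $\kappa_\mu$ be the law of $(v_1,u_1)$ under $\mu'$. The first inequality in \eqref{eq:down} follows from \eqref{eq:F} and \eqref{eq:bar}. By subadditivity, the $\mu'$-entropy of the first $n\ell$ coordinates of $(\ww,\ii)$ is at most
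\[
H_{\nu'}(v_1,\dots,v_n)+n\ell\,b(\kappa_\mu)+nr\log K.
\]
Dividing by $n\ell$ and letting $n\to\infty$ gives the second inequality, by \eqref{eq:bar}.

Given $\kappa$, choose $\ww$ with law $\nu'$, and then choose conditionally independent words $U_j$ with laws $\kappa(\cdot|v_j(\ww))$. Let $\eta$ be the law of $(\ww,\pi(U_1,U_2,\dots))$, and put $\mu_\kappa=\overline\eta$. We can realise $U_j$ as a fixed function of $v_j(\ww)$ and $\xi_j$, where the $\xi_j$ are i.i.d.\ uniform on $[0,1]$ and independent of $\ww$. So $(\eta,\sigma^\ell)$ is a factor of the product of the ergodic system $(\nu',\sigma^\ell)$ and a Bernoulli shift. Such a product is ergodic, and therefore $\mu_\kappa\in\En$.

The $\eta$-measure of each cylinder is a polynomial in the entries of $\kappa$, which gives continuity. The pair $(v_1,U_1)$ has law $\kappa$, which gives the first inequality in \eqref{eq:up} as before. Finally, the first $n\ell$ coordinates determine $(v_j,U_j)_{j\le n}$, whose entropy is
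\[
H_{\nu'}(v_1,\dots,v_n)+n\ell\,b(\kappa).
\]
Dividing by $n\ell$ and letting $n\to\infty$ gives the second inequality.
\end{proof}

To prove \eqref{eq:main2}, take a $\nu'$-typical $\ww$. By \eqref{eq:F}, we may apply \eqref{eq:Z} with $F_j=F(v_j(\ww),\cdot)$. Divide by $t_n=n\ell$ and let $n\to\infty$. By \eqref{eq:kingman} and Birkhoff's theorem for $(\nu',\sigma^\ell)$, the number $P(p)$ is within $(1+|p|)\varepsilon$ of
\[
\frac1\ell\sum_v\nu'[v]\log\sum_ue^{\ip p{F(v,u)}}=\max_{\kappa\in\mathcal{K}}\bigl(b(\kappa)+\ip p{a(\kappa)}\bigr),
\]
where the equality is (C1). Let $G(\alpha)$ denote the right-hand side of \eqref{eq:main2}. By Lemma~\ref{lem:approx}, the maximum is in turn within $(1+|p|)\varepsilon$ of
\[
\sup_{\mu\in\Mn}\Bigl(h_\mu-h_\nu+\int\ip pf\,d\mu\Bigr)=\sup_\alpha\bigl(G(\alpha)+\ip p\alpha\bigr).
\]
Letting $m\to\infty$ shows that this supremum equals $P(p)$. (We have thus recovered the variational principle of Ledrappier and Walters \cite{LW} in this setting.) Entropy is affine and upper semicontinuous on the nonempty compact convex set $\Mn$. Hence $G$ is concave and upper semicontinuous, and it is finite exactly on $\PA$. Now (C3) gives \eqref{eq:main2}.

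\subsection{Ergodic measures}

Let $\mu\in\Mn$ and $\alpha=\int f\,d\mu$. We look for measures in $\En$ with the same integral and with entropy not much below $h_\mu$.

Suppose that $\alpha$ is an extreme point of $\PA$. As $\nu$ is ergodic, almost all ergodic components of $\mu$ lie in $\En$. Their integrals of $f$ lie in $\PA$ and average to $\alpha$, so almost all of them equal $\alpha$. Their entropies average to $h_\mu$, so one of these components has entropy at least $h_\mu$.

Suppose next that $\alpha$ is a relative interior point. Choose a simplex $\Delta\subset\PA$ which is a neighbourhood of $\alpha$ in the affine hull of $\PA$. Choosing a measure for each vertex gives an affine map $\beta\mapsto\zeta_\beta$ from $\Delta$ to $\Mn$ with $\int f\,d\zeta_\beta=\beta$. Fix $0<\theta<1$, and apply the two maps of Lemma~\ref{lem:approx} in succession to $(1-\theta)\mu+\theta\zeta_\beta$. The resulting measure $\tau_\beta\in\En$ depends continuously on $\beta$ and satisfies
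\[
h_{\tau_\beta}\ge(1-\theta)h_\mu-\varepsilon,\qquad\int f\,d\tau_\beta=\alpha+\theta(\beta-\alpha)+e(\beta),
\]
where $|e(\beta)|\le2\varepsilon$. The vector $e(\beta)$ is a difference of two points of $\PA$, so it is parallel to the affine hull. Hence, for large $m$, the continuous map $\beta\mapsto\alpha-e(\beta)/\theta$ sends $\Delta$ into itself. By Brouwer's theorem it has a fixed point $\beta$, and there $\int f\,d\tau_\beta=\alpha$. Letting $m\to\infty$ and then $\theta\to0$, we see that the suprema over $\En$ and $\Mn$ agree.

If $d=1$, every point of $\PA$ is of one of these two kinds, and outside $\PA$ both suprema are $-\infty$. Continuity and concavity follow from Theorem~\ref{thm:cont}(a).

Finally, let $\mu_0$ be the product of $\nu$ and a measure of maximal entropy on $\SA$, and put $\alpha_0=\int f\,d\mu_0$. Then $h_{\mu_0}-h_\nu=\htop(\SA)$, so \eqref{eq:main2} gives $\htop(E_\ww(\alpha_0))=\htop(\SA)$ for $\nu$-almost every $\ww$. This completes the proof of Theorem~\ref{thm:main}.\qed

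\section{Frequency regular sequences}\label{sec:freq}

\begin{proof}[Proof of Theorem~\ref{thm:freq}]
For $\phi_k(\ii)=f_{w_k,i_0}$ the partition sum factorises, and
\[
\frac1n\log Z_n(p)=\frac1n\sum_{k<n}\log\sum_ie^{\ip p{f_{w_k,i}}}\to P_q(p).
\]
So the first equality is Theorem~\ref{thm:cont}(b). The function
\[
\kappa\mapsto H(\kappa)-H(q)=\sum_{c:\,q_c>0}q_cH(\kappa(\cdot|c))
\]
is continuous and concave on the compact convex set $\mathcal{B}_q$. Hence the supremum $G(\alpha)$ in the statement is concave and upper semicontinuous in $\alpha$. By (C1), $\sup_\alpha(G(\alpha)+\ip p\alpha)=P_q(p)$, and (C3) gives the second equality.

At the constant sequence $(i,i,\dots)$ the averages converge to $\sum_cq_cf_{c,i}$. The last assertion therefore follows from Theorem~\ref{thm:cont}(c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJKR} B. B\'ar\'any, T. Jordan, A. K\"aenm\"aki and M. Rams, \emph{Birkhoff and Lyapunov spectra on planar self-affine sets}, arXiv:1805.08004.

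\bibitem{BRS} B. B\'ar\'any, M. Rams and R. Shi, \emph{On the multifractal spectrum of weighted Birkhoff averages}, arXiv:2006.06774.

\bibitem{B} A. S. Besicovitch, \emph{On the sum of digits of real numbers represented in the dyadic system}, Math. Ann. 110 (1935), 321--330.

\bibitem{BP} C. J. Bishop and Y. Peres, \emph{Fractals in Probability and Analysis}, Cambridge University Press, 2017.

\bibitem{C} V. Climenhaga, \emph{Multifractal formalism derived from thermodynamics}, arXiv:1002.0789.

\bibitem{DS} T. Das and D. Simmons, \emph{The Hausdorff and dynamical dimensions of self-affine sponges: a dimension gap result}, Invent. Math. 210 (2017), 85--134.

\bibitem{E} H. G. Eggleston, \emph{The fractional dimension of a set defined by decimal properties}, Quart. J. Math. 20 (1949), 31--36.

\bibitem{F} A. Fan, \emph{Multifractal analysis of weighted ergodic averages}, arXiv:2004.03795.

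\bibitem{FFW} A. Fan, D.-J. Feng and J. Wu, \emph{Recurrence, dimension and entropy}, J. London Math. Soc. 64 (2001), 229--244.

\bibitem{FH} D.-J. Feng and W. Huang, \emph{Variational principles for topological entropies of subsets}, J. Funct. Anal. 263 (2012), 2228--2254.

\bibitem{FS} D.-J. Feng and L. Shu, \emph{Multifractal analysis for disintegrations of Gibbs measures and conditional Birkhoff averages}, Ergodic Theory Dynam. Systems 29 (2009), 885--918.

\bibitem{JJOP} A. Johansson, T. Jordan, A. \"Oberg and M. Pollicott, \emph{Multifractal analysis of non-uniformly hyperbolic systems}, Israel J. Math. 177 (2010), 125--144.

\bibitem{LW} F. Ledrappier and P. Walters, \emph{A relativised variational principle for continuous transformations}, J. London Math. Soc. 16 (1977), 568--576.

\bibitem{LL} N. Liu and X. Liu, \emph{On the variational principle for a class of skew product transformations}, arXiv:2406.16883.

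\bibitem{N} C. Nan, \emph{Nonlinear thermodynamic formalism and entropy spectra for random dynamical systems}, arXiv:2612.37352.

\bibitem{R} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{TV} F. Takens and E. Verbitskiy, \emph{On the variational principle for the topological entropy of certain non-compact sets}, Ergodic Theory Dynam. Systems 23 (2003), 317--348.

\bibitem{W} P. Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.

\end{thebibliography}

\end{document}
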